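\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Heavy Fermions from a Mixed-Valent Hund Ion:\\
An Exact Solution and LiV$_2$O$_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The heavy mass of Lithium Vanadate has been ascribed, on variational grounds,
to a two-stage Kondo effect of its mixed-valent ions. We give a model of such
an ion, with $N$ orbitals, infinite Hund's coupling and an arbitrary crystal
field, and solve it by the Bethe ansatz. The energy, orbital occupations,
magnetization and specific-heat coefficient follow from a single integral.
The spin is completely screened at every valence $n_d$. If one orbital is short
of half filling by a small amount $\delta$, the Fermi temperature obeys
$\ln(\Gamma/T_F)\simeq n_d/2\delta$, where $\Gamma$ is the hybridization width.
In this limit the intermediate moment is exactly $1/2$ and the Wilson ratio is 2.
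\end{abstract}
\maketitle

\section*{Introduction}

Below about 20 K the spinel LiV$_2$O$_4$ is a Fermi liquid with a specific-heat
coefficient of roughly $0.4$ J/mole K$^2$ and a Wilson ratio a little under 2
\cite{kondo}. At higher temperatures its susceptibility is that of spins $1/2$,
although the vanadium ions are an equal mixture of $d^1$ ($S=1/2$) and $d^2$
($S=1$). LiTi$_2$O$_4$, with one electron fewer per ion, is a light metal. The
doped manganites, which also mix two magnetic valences, are ferromagnets.

Varma \cite{varma} traced these facts to the Kondo problem of one ion. Using
variational energies \cite{yvj}, he argued that the vanadium moment is reduced
to $1/2$ at the hybridization scale and disappears at a temperature $T_F$ about
a hundred times lower. This leaves three questions. Can the two stages be
obtained from an exact solution at finite orbital degeneracy, where the
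variational states are not controlled? What fixes the ratio of the two scales?
And when is the intermediate moment $1/2$?

The variational calculation is controlled at large degeneracy \cite{nunes}, but
the existing exact solutions do not cover this problem. An ion with two magnetic
valences is soluble if it couples to one channel, and its ground state is then
magnetic \cite{proetto}. The multichannel Anderson model \cite{bolech} has spin
in only one valence and is not a Fermi liquid. The multichannel Kondo model
\cite{andrei,tw}, also soluble in a crystal field \cite{lee}, has a fixed
valence. The Hund-coupled Anderson model from which it is obtained in
Ref.~\cite{tw} skips the intermediate valences at strong coupling. Hund ions away
from half filling have therefore been studied by weak-coupling scaling
\cite{aron}, in a Kondo limit where spin and orbit decouple \cite{akhanjee}, and
by the numerical renormalization group \cite{nrg,kugler}. For LiV$_2$O$_4$ itself,
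dynamical mean-field calculations \cite{arita,grundner} find that the $a_{1g}$
orbital is close to half filling, with occupations near $(0.9,0.3,0.3)$ in
Ref.~\cite{grundner}. They also find that Hund's coupling greatly lowers the
coherence scale.

We answer the three questions for a model of the ion that turns out to be
integrable. The main results are the energy (\ref{E}), the equation (\ref{TF})
for $T_F$, and the specific heat (\ref{gamma}). They hold for any number of
orbitals, any valence and any crystal field.

The eigenfunctions are verified directly for every electron number. The
thermodynamic limit uses the usual string classification of Bethe states, whose
completeness is assumed, as is customary \cite{review}. Two checks that do not
depend on this assumption are given. The bath is a flat band, so lattice
self-consistency and interactions between ions are not treated.

\section*{A Soluble Mixed-Valent Ion}

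At infinite Hund's coupling, $n$ electrons in $N$ orbitals have spin $n/2$ and
an antisymmetric orbital state. Represent these states by spinless fermions $f_m$
and Schwinger bosons $b_\sigma$, with
$\sum f^\dagger_mf_m=\sum b^\dagger_\sigma b_\sigma=n$, and put
$Q^\dagger_{m\sigma}=f^\dagger_mb^\dagger_\sigma$. The model is
\begin{equation}
H=-i\sum_{m\sigma}\int\psi^\dagger_{m\sigma}\partial_x\psi_{m\sigma}\,dx
+\sum_m\epsilon_mf^\dagger_mf_m
+V\sum_{m\sigma}\left[Q^\dagger_{m\sigma}\psi_{m\sigma}(0)+{\rm h.c.}\right]-hS^z ,
\label{H}
\end{equation}
where $S^z$ is the total spin. We write $\Gamma=V^2/2$ and $g=\Gamma/\pi$.

The operator $Q^\dagger$ is the electron creation operator projected on the
high-spin states, multiplied by $\sqrt n$, where $n$ is the final occupancy.
Between $d^1$ and $d^2$ it is thus the ordinary hybridization of the $S=1/2$ and
$S=1$ multiplets. Two special choices make the model soluble: the factor
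$\sqrt n$, and the absence of a charging energy among the high-spin states. So
(\ref{H}) also admits $d^0$ and $d^3$, and is not identical to the
two-configuration Hamiltonian of Ref.~\cite{yvj}. For $N=1$ it is the
infinite-$U$ Anderson model.

The number $N_m$ of electrons of each orbital symmetry is conserved. Write
$\epsilon_m=\epsilon-\mu_m$. For a wide linear band, the change of phase
$\psi_m\to e^{i\mu_mx}\psi_m$ turns the crystal field into a term
$-\sum\mu_mN_m$. It is therefore enough to find the eigenstates for
$\epsilon_m=\epsilon$ and $h=0$.

Expand a state of $N_e$ electrons as
\[
\sum_n\frac{1}{n!(N_e-n)!}\int\Psi_n^{\alpha_1\dots\alpha_{N_e}}\,
Q^\dagger_{\alpha_1}\cdots Q^\dagger_{\alpha_n}
\psi^\dagger_{\alpha_{n+1}}(x_{n+1})\cdots
\psi^\dagger_{\alpha_{N_e}}(x_{N_e})|0\rangle ,
\qquad \alpha=(m,\sigma).
\]
Let $\Psi_I$ be the amplitude, obtained from $\Psi_n$ by antisymmetry, in which
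a set $I$ of $n$ electrons is on the ion. Let $\Pi_I$ symmetrize their spins and
antisymmetrize their orbitals, so that $\Pi_I\Psi_I=\Psi_I$. When $Q$ acts on
$n+1$ electrons, $f$ and $b$ each give a factor $n+1$. With $p_j=-i\partial_j$,
the Schr\"odinger equation for the eigenvalue ${\cal E}$ is therefore
\begin{equation}
\Big(\sum_{j\notin I}p_j+n\epsilon-{\cal E}\Big)\Psi_I
+V\sum_{i\in I}\Pi_I\Psi_{I\setminus i}\big|_{x_i=0}
+V(n+1)\sum_{j\notin I}\delta(x_j)\Psi_{I\cup j}=0 .
\label{schr}
\end{equation}
As usual, the value at a discontinuity is the mean of the two limits.

Let $P^s$ and $P^o$ exchange spins and orbitals. Take a continuous antisymmetric
function $\Phi$ which, in each ordering of the coordinates, is a sum of plane
waves with momenta $k_1,\dots,k_{N_e}$. Require that $\partial_i\Phi$ jump by
$\Gamma(P^s_{ij}-P^o_{ij})\Phi$ when $x_i$ passes $x_j$ from the left. Solving
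this condition in the four two-body symmetry channels gives the scattering matrix
\begin{equation}
S_{ij}=\frac{k_i-k_j-2i\Gamma P^s_{ij}}{k_i-k_j-2i\Gamma}\;
\frac{k_i-k_j+2i\Gamma P^o_{ij}}{k_i-k_j+2i\Gamma}.
\label{S}
\end{equation}
Each factor obeys the Yang--Baxter equation, so $\Phi$ exists for every $N_e$.
It is the wave function of the exchange gas studied by Schlottmann \cite{gas},
and (\ref{S}) also occurs in Refs.~\cite{tw,bolech}. We claim that
\begin{equation}
\Psi_I=V^n\,\Pi_I\Big[\prod_{j\notin I}
(p_j-\epsilon-i\Gamma\,{\rm sgn}\,x_j)\,\Phi\Big]_{x_i=0,\;i\in I}
\label{psi}
\end{equation}
solves (\ref{schr}) with ${\cal E}=\sum k_j$. The derivatives are taken within
each ordering. This form is modeled on the eigenfunctions of the Dicke model
\cite{dicke}.

To prove the claim, consider a group of coordinates near $0$, with all others
away from $0$ and from each other. Let $F$ be $\Phi$ acted on by the factors of
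(\ref{psi}) that belong to the other coordinates. These factors preserve the
matching conditions within the group. Where two coordinates coincide,
antisymmetry gives $P^oF=-P^sF$. Hence, in any ordering of the group,
\begin{equation}
\partial_iF(0)=F_i+\Gamma\sum_{l\ne i}{\rm sgn}(x_i-x_l)\,P^s_{il}F(0),
\label{der}
\end{equation}
where $F_i$ does not depend on the ordering.

First take the group to be $I\cup j$. By (\ref{der}), the jump of $\Psi_I$
across $x_j=0$ is
\[
-2i\Gamma V^n\,\Pi_I\Big(1+\sum_{i\in I}P^s_{ij}\Big)F(0)
=-2i\Gamma V^n(n+1)\,\Pi_{I\cup j}F(0)=-iV(n+1)\Psi_{I\cup j}.
\]
The first equality is the recursion for the symmetrizer of $n+1$ spins. This jump
cancels the $\delta$-function in (\ref{schr}).

Next take the group to be $I$. The sign terms in (\ref{der}) cancel in the sum
over $i$, so the first term of (\ref{schr}) is
$-V^n\Pi_I\sum_i[-iF_i-\epsilon F(0)]$. They also cancel in the mean over
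$x_i\to\pm0$, so the second term is the same expression with the opposite sign.
Finally, jumps of $\Psi_I$ between two conduction coordinates are allowed,
because $\sum p_j$ differentiates along those planes. This completes the proof.

Put $t_n(x)=(x-in\Gamma)/(x+in\Gamma)$. By (\ref{psi}), an electron passing the
ion acquires the factor $t_1(k-\epsilon)$. On a ring of length $L$ the spin and
orbital transfer matrices are diagonalized separately \cite{yang}, with the result
\begin{gather}
e^{ik_jL}\,t_1(k_j-\epsilon)\prod_\beta t_1(k_j-\nu^1_\beta)
=\prod_\alpha t_1(k_j-\lambda_\alpha),\qquad
\prod_jt_1(\lambda_\alpha-k_j)=-\prod_\beta t_2(\lambda_\alpha-\lambda_\beta),
\nonumber\\
\prod_\beta t_1(\nu^a_\alpha-\nu^{a-1}_\beta)
\prod_\beta t_1(\nu^a_\alpha-\nu^{a+1}_\beta)
=-\prod_\beta t_2(\nu^a_\alpha-\nu^a_\beta).
\label{BA}
\end{gather}
Here $a=1,\dots,N-1$, the $\nu^0$ are the $k$'s, and there are no $\nu^N$.

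\section*{Ground State and Specific Heat}

We state the result first. For each $0<y<N\Gamma$ there is exactly one point
$z=x+iy$ such that
\begin{equation}
y=g\sum_m\theta_m,\qquad \theta_m=\arg(z+\epsilon_m),
\label{curve}
\end{equation}
because the sum decreases from $N\pi$ to $0$ as $x$ increases. Define $\xi(y)$
and $u(y)>h/2$ by
\begin{equation}
\xi=-x+g\sum_m\ln\frac{|z+\epsilon_m|}{\Lambda},\qquad
u+g\ln\frac{u^2-h^2/4}{\Lambda^2}=\xi .
\label{u}
\end{equation}
Here $\Lambda$ is of the order of the bandwidth, and changing it merely shifts
all the $\epsilon_m$ together. The contribution of the ion to the ground-state
energy is
\begin{equation}
E={\rm const}+\sum_m\epsilon_m-\frac1\Gamma\int_0^{N\Gamma}u(y)\,dy .
\label{E}
\end{equation}
The divergence at the upper limit is independent of $\epsilon_m$ and $h$ and is
absorbed in the constant. At $h=0$ the equation for $u$ is the variational
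equation of Varma and Yafet \cite{vy} for the singlet binding energy of a level
$\xi$. The exact answer is thus a superposition of such binding energies, with
the effective levels fixed by (\ref{curve}).

For the derivation take $\mu_1>\dots>\mu_N$ and $h>0$. Other cases follow by
continuity. Put $h_1=h/2$ and $h_2=-h/2$. Apart from the factor due to the ion,
Eqs.~(\ref{BA}) are those of Ref.~\cite{bolech}. Their solutions consist of real
$k$'s, singlet pairs $k=\lambda\pm i\Gamma$, and strings of $\lambda$'s and of
$\nu^a$'s.

The ground state contains $2N$ species $(a,j)$, with $a=0,\dots,N-1$ and $j=0,1$.
For $a=0$ they are the pairs ($j=0$) and the real $k$'s ($j=1$). For $a\ge1$ they
are the $\nu^a$ strings of length $2-j$. Their bare energies are
\[
\kappa^0_{0j}=(2-j)(\lambda-\mu_1)+\sum_{\sigma>j}h_\sigma,\qquad
\kappa^0_{aj}=(2-j)(\mu_a-\mu_{a+1})\quad(a\ge1).
\]
Multiply (\ref{BA}) over the members of each string and take logarithms. Each
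$t_n$ gives the kernel $\ell_n=ng/(\lambda^2+n^2\Gamma^2)$, whose Fourier
transform is $q^n$ with $q=e^{-\Gamma|\omega|}$. The positive and negative parts
$\kappa^\pm$ of the dressed energies then obey
\begin{equation}
\kappa^+_{aj}+\sum_{a'j'}C_{aa'}G_{jj'}*\kappa^-_{a'j'}=\kappa^0_{aj},
\qquad G=\begin{pmatrix}1+q^2&q\\ q&1\end{pmatrix}.
\label{dress}
\end{equation}
The nonzero elements of the $N\times N$ matrix $C$ are $C_{00}=1$,
$C_{aa}=1+q^2$ for $a\ge1$, and $C_{a,a\pm1}=-q$. Integrals are cut off at
$\lambda=-D$, with $D$ much larger than all other energies. The ion enters as a
source of order $1/L$ in the densities and contributes
\begin{equation}
E=\int d\lambda\,\left[\ell_2(\lambda-\epsilon)\kappa^-_{00}(\lambda)
+\ell_1(\lambda-\epsilon)\kappa^-_{01}(\lambda)\right].
\label{Eion}
\end{equation}

The other species are indeed absent. A $\lambda$ string of length $n$ has dressed
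energy $nh-\ell_n*\kappa^-_{01}>0$. A $\nu^a$ string of length $n\ge3$ has
$(n-2)(\mu_a-\mu_{a+1})+\ell_{n-2}*\kappa^+_{a0}>0$. Moreover $C\otimes G$ is
positive definite, and the difference of two solutions of (\ref{dress}) has
$\delta\kappa^+\delta\kappa^-\ge0$. Multiplying the equation for the difference
by $\delta\kappa^-$ and integrating shows that a square-integrable difference
vanishes.

Equations (\ref{dress}) have $2N$ different Fermi points. They can nevertheless
be solved, because $G^{-1}$ is the matrix $C$ for $N=2$. Guided by the curve
found for the Coqblin--Schrieffer model in Ref.~\cite{blt}, consider on the upper
half plane the map
\[
w=A(p)=p-g\sum_m\ln\frac{p-\mu_m}{\Lambda}.
\]
It is one-to-one, since ${\rm Im}\,A'>0$. Let $I_a$ be the real interval with
exactly $a$ of the $\mu_m$ to its right. On $I_a$ we have
${\rm Im}\,A=-a\Gamma$. For $a<N$, ${\rm Re}\,A$ is convex there, diverges at
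both ends, and has a minimum $B_a$ at a point $p_a$. On $I_N$ it increases from
$-\infty$ to $\infty$. The image is therefore the half plane
${\rm Im}\,w>-N\Gamma$, cut along the $N$ half lines $[B_a,\infty)-ia\Gamma$.

On this domain ${\rm Im}\,p$ is harmonic, vanishes on the boundary, and differs
from ${\rm Im}\,w$ by a bounded function. Let $y_a(\lambda)$ be its value at
$w=\lambda-ia\Gamma$. It vanishes for $\lambda>B_a$ and tends to $(N-a)\Gamma$ as
$\lambda\to-\infty$. Let $\rho_a(\lambda)$ be the sum of $|dp/d\lambda|$ over the
roots of ${\rm Re}\,A(p)=\lambda$ in $I_a$. By the Cauchy--Riemann equations,
$\rho_a$ is the sum of the normal derivatives of ${\rm Im}\,p$ pointing away from
the $a$th line. Solving Laplace's equation between the lines by Fourier
transformation gives, for $\omega\ne0$,
\begin{equation}
\sum_{a'}C_{aa'}\hat y_{a'}=-s\,\hat\rho_a\quad(a<N),\qquad
q\,\hat y_{N-1}=s\,\hat\rho_N,\qquad s=\frac{1-q^2}{2|\omega|}.
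\label{lap}
\end{equation}

A tilde will denote the same objects for $N=2$, with $h_1,h_2$ in place of the
$\mu_m$. The solution of (\ref{dress}) is
\begin{equation}
\kappa^+_{aj}(\lambda)=\frac1\Gamma\int\rho_a(\lambda+t)\,\tilde y_j(t)\,dt,\qquad
\kappa^-_{aj}(\lambda)=-\frac1\Gamma\int y_a(\lambda+t)\,\tilde\rho_j(t)\,dt .
\label{sol}
\end{equation}
These have the right signs, and they live on opposite sides of the Fermi point
$B_a-\tilde B_j$. By (\ref{lap}), the transforms of $G^{-1}\kappa^+$ and
$C\kappa^-$ are $\mp s\hat\rho_a(\omega)\hat{\tilde\rho}_j(-\omega)/\Gamma$, and
so they cancel for $\omega\neq0$. The two sides of (\ref{dress}) can then differ
only by a polynomial. It remains to compare them at large $\lambda\ll D$.

For $a\ge1$, $\kappa^+_{aj}$ tends to $(2-j)$ times the length of $I_a$, which is
$\kappa^0_{aj}$. For $a=0$ we need
\[
\frac1\Gamma\int_{-R}^\infty\tilde y_j\,dt=\sum_{\sigma>j}h_\sigma
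+(2-j)\Big[R-2g\ln\frac R\Lambda\Big]+o(1).
\]
To obtain this, write the integral as ${\rm Im}\int p\,\tilde A'(p)\,dp$, where
$p\tilde A'=p-2g-g\sum h_\sigma/(p-h_\sigma)$. The path starts at
${\rm Re}\,p\simeq-R+2g\ln(R/\Lambda)$,
${\rm Im}\,p\simeq(2-j)\Gamma(1-2g/R)$ and ends at the real point $\tilde p_j$.
Now $\kappa^+_{0j}=\Gamma^{-1}\int_{\mu_1}^\infty\tilde y_j(A(p)-\lambda)\,dp$,
and $A(p)=\lambda$ at $p\simeq\lambda+Ng\ln(\lambda/\Lambda)$. Hence
\[
\kappa^+_{0j}=\kappa^0_{0j}+(2-j)(N-2)g\ln(\lambda/\Lambda)+o(1).
\]

In the convolution, $\kappa^-_{a'0}\simeq(N-a')\lambda$ at large negative
$\lambda$, while $\kappa^-_{a'1}$ is bounded. Since $\ell_n\simeq ng/\lambda^2$,
the convolution tends to
\[
-g\Big[\ln\frac D\lambda-1\Big]\,\frac{\partial}{\partial q}
\Big[G_{j0}\sum_{a'}C_{aa'}(N-a')\Big]_{q=1}.
\]
The sum equals $(N-a)(1-q)^2$ for $a\ge1$ and $N-q(N-1)$ for $a=0$. The
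convolution therefore tends to $0$ for $a\geq1$, and to
$(2-j)(N-2)g\ln(D/e\lambda)$ for $a=0$. Thus (\ref{sol}) solves (\ref{dress}),
with $\Lambda=D/e$ for this way of cutting off the band.

Now insert (\ref{sol}) in (\ref{Eion}). For $N=2$, Eqs.~(\ref{lap}) give
$q^2\hat{\tilde\rho}_0+q\hat{\tilde\rho}_1=-\hat{\tilde\rho}_2$. So the bounded
function $\partial E/\partial\epsilon$ equals
$\Gamma^{-1}\int y_0'(\lambda)\tilde\rho_2(\lambda-\epsilon)\,d\lambda$ up to a
constant. With $z=p-\epsilon$, the preimage of the line $a=0$ is the curve
(\ref{curve}). On it $\xi=\epsilon-\lambda$ and
$\tilde\rho_2=\partial u/\partial\xi$. The ion is empty for large $\epsilon$,
which fixes the constant:
\[
\frac{\partial E}{\partial\epsilon}
=N-\frac1\Gamma\int_0^{N\Gamma}\frac{\partial u}{\partial\xi}\,dy .
\]
This gives (\ref{E}) up to a function of $\mu_m$ and $h$. That function is a
constant, because (\ref{Eion}) and (\ref{E}) both become independent of $\mu_m$
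and $h$ at large $\epsilon$. For (\ref{E}) this is seen from the derivatives,
which we take next.

At fixed $\xi$, a change of $\epsilon_m$ moves $z$ by
$g\,\delta\epsilon_m/[(z+\epsilon_m)A']$, while along the curve $dz=-d\xi/A'$.
It follows that $(\partial\xi/\partial\epsilon_m)_y\,dy=g\,d\theta_m$. Each
$\theta_m$ starts at $0$ and ends at $\pi$. The occupations and the magnetization
are therefore
\begin{equation}
n_m=\frac1\pi\int\Big(1-\frac{\partial u}{\partial\xi}\Big)d\theta_m,\qquad
M=\frac1\Gamma\int_0^{N\Gamma}\frac{gh/2}{u^2-h^2/4+2gu}\,dy .
\label{nM}
\end{equation}
At $h=0$ we have $\partial u/\partial\xi=u/(u+2g)$, so the valence and the
susceptibility are
\begin{equation}
n_d=\frac2\pi\int_0^{N\Gamma}\frac{dy}{u+2g},\qquad
\chi=\frac1{2\pi}\int_0^{N\Gamma}\frac{dy}{u(u+2g)} .
\label{chi}
\end{equation}
Since $d\xi/dy=|A'|^2/{\rm Im}\,A'>0$, the smallest binding energy is $u(0)$. We
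call it $T_F$. It solves
\begin{equation}
T_F+2g\ln\frac{T_F}{\Lambda}=\max_{x>-\epsilon_1}
\Big[-x+g\sum_m\ln\frac{x+\epsilon_m}{\Lambda}\Big].
\label{TF}
\end{equation}
As $T_F>0$, $\chi$ is finite. The spin is completely screened for all finite
$\epsilon_m$.

The specific heat follows from the same solution. At temperature $T$ one replaces
$\kappa^\pm$ by $\pm T\ln(1+e^{\pm\kappa/T})$ in (\ref{dress}) and (\ref{Eion})
\cite{review}. The other species are gapped. To order $T^2$, the change of
$\kappa^\pm$ solves the homogeneous equation on the same half lines. It contains
$\delta$-functions of weight $\pm\pi^2T^2/6\kappa'$ at the Fermi points.
Expanding (\ref{sol}) near these points gives
$1/\kappa'^2=g^2A''(p_a)\tilde A''(\tilde p_j)$.

Derivatives of (\ref{sol}) supply this solution. Put $r_m=g/(p_a-\mu_m)$. Then
$\partial B_a/\partial\mu_m=r_m$, $\sum r_m=1$ and $\sum r_m^2=gA''(p_a)$. Square
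the relation $\sum r_m=1$ and use $r_mr_l=g(r_m-r_l)/(\mu_m-\mu_l)$. For every
$a$ this gives
\[
{\cal D}B_a=gA''(p_a),\qquad
{\cal D}=\sum_mc_m\frac{\partial}{\partial\mu_m},\qquad
c_m=1+\sum_{l\ne m}\frac{2g}{\epsilon_m-\epsilon_l}.
\]
Let $\tilde{\cal D}$ be the corresponding operator in $h_1,h_2$, treated as
independent variables. The bare energies are linear in these parameters, so
${\cal D}\tilde{\cal D}\kappa^\pm$ solves the homogeneous equation. Its
$\delta$-functions have weight
$\mp\kappa'\,({\cal D}B_a)(\tilde{\cal D}\tilde B_j)=\mp1/\kappa'$. The free
energy therefore changes by $-(\pi^2T^2/6){\cal D}\tilde{\cal D}E$.

A common shift of $h_1$ and $h_2$ is a shift of $\epsilon$, so
$\tilde{\cal D}E=n_d+4gM/h$. The coefficient of the linear specific heat is then
\begin{equation}
\gamma=-\frac{\pi^2}{3}\sum_mc_m\frac{\partial}{\partial\epsilon_m}
\Big(n_d+\frac{4gM}{h}\Big).
\label{gamma}
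\end{equation}
The poles of the $c_m$ cancel when levels coincide, and $M/h\to\chi$ as $h\to0$.

We check these formulas in two opposite limits. First let all $\epsilon_m\gg g$
and $h=0$. Write $\int u\,dy={\rm Im}\int u\,dz$, expand in $g$, and shrink the
contour onto the cuts $z<-\epsilon_m$. The leading term of $E$ is
$2g\sum\ln(\epsilon_m/\Lambda)$. The first term coupling two orbitals is
\[
2g^2\int_{\epsilon_m}^\infty\ln\frac{|v-\epsilon_l|}{\Lambda}\,\frac{dv}{v^2}
+(m\leftrightarrow l)
=2g^2\Big[\frac1{\epsilon_l}\ln\frac{\epsilon_m}{\Lambda}
+\frac1{\epsilon_m}\ln\frac{\epsilon_l}{\Lambda}\Big].
\]
In ordinary perturbation theory, the states
$Q^\dagger_{m\sigma}Q^\dagger_{l\sigma'}|0\rangle$ have total squared norm 6. For
free electrons it is 4, and the fourth-order cross term then cancels. The excess
gives $-2g^2\int_{\epsilon_m}^D dv\int_{\epsilon_l}^D dv'\,(v+v')/(vv')^2$.
This is the same result, with the band edge in the role of $\Lambda$.

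Second, let $N$ equal levels lie far below the Fermi energy. Then
$u\simeq\Lambda e^{\xi/2g}$, and
$\chi\propto{\rm Im}\int dz\,e^{z/2g}\prod_m(z+\epsilon_m)^{-1/2}$. Hankel's
integral for the Gamma function gives
\[
\sum_mc_m\frac{\partial\chi}{\partial\epsilon_m}
=-\frac{\chi}{2g}\Big[1-\frac{N-1}{N+2}\Big].
\]
By (\ref{gamma}), the Wilson ratio $R_W=4\pi^2\chi/3\gamma$ is $2(N+2)/3$. This
is the value found by Nozi\`eres and Blandin \cite{nb} for a spin $N/2$ screened
by $N$ channels.

\section*{Lithium Titanate and the Unsplit Vanadate}

For equal levels, all $\theta_m=\theta$ and $y=Ng\theta$. With $v=u/g$ and
$v_0=T_F/g$, Eqs.~(\ref{u}) and (\ref{chi}) become
\begin{gather}
v+2\ln v=v_0+2\ln v_0+N\phi(\theta),\qquad
n_d=\frac N\pi\int_0^\pi\frac{2\,d\theta}{v+2},\label{deg}\\
\phi(\theta)=1-\theta\cot\theta+\ln\frac{\theta}{\sin\theta}.\nonumber
\end{gather}
So $T_F/\Gamma$ is a decreasing function of the valence and depends on nothing
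else except $N$.

The numbers quoted in this section and the next are rough quadratures done by
hand, and serve only as illustrations. For $N=3$, an eight-point midpoint rule
gives $T_F\approx1.8\,\Gamma$ at the titanate valence $n_d=1/2$. At the vanadate
valence $n_d=3/2$ it gives $T_F\approx0.11\,\Gamma$. The two susceptibilities
differ by a factor of nearly 40.

The added electron thus accounts for a large difference between the two
compounds. But (\ref{deg}) contains no small parameter at $n_d=3/2$. The binding
energies $u(y)$ rise smoothly from $T_F$, with no separate first stage. In this
model, mixed valence alone does not produce a well-defined spin $1/2$.

\section*{The Heavy-Fermion Scale of Lithium Vanadate}

The trigonal field of the spinel singles out one orbital, the $a_{1g}$. Take
$N=3$ and $\epsilon_2=\epsilon_3=\epsilon_1+\Delta$. Let $\Delta/g$ become large
at a fixed valence $1<n_d<3$, and put $\eta=\epsilon_2+g\ln(\Delta/\Lambda)$. The
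curve (\ref{curve}) then separates into two parts.

For $\Gamma<y<3\Gamma$, we have $\theta_1\to\pi$ and $y=g(\pi+2\theta)$ with
$\theta=\theta_2$. At $h=0$,
\begin{equation}
v+2\ln v=\frac\eta g-(\pi+2\theta)\cot\theta+2\ln\frac{\pi+2\theta}{\sin\theta},
\qquad n_d-1=\frac2\pi\int_0^\pi\frac{2\,d\theta}{v+2}.
\label{upper}
\end{equation}
The second equation fixes $\eta/g$ as a finite function of $n_d$. The binding
energies on this part are of the order of the hybridization. This is the first
stage of screening.

For $0<y<\Gamma$, we have $\theta_2\to0$, $y=g\theta_1$ and
$u=T_Fe^{\phi(\theta_1)/2}$. The maximum in (\ref{TF}) lies at
$x+\epsilon_1\simeq g$, which gives
\begin{equation}
T_F\simeq\sqrt{g\Delta}\;\exp\Big[\frac{\eta-g}{2g}-\frac{\Delta}{2g}\Big].
\label{TFdeep}
\end{equation}
This is the second stage.

The splitting can be eliminated in favor of the $a_{1g}$ doping $\delta=1-n_1$.
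Put $f=u/(u+2g)$ and integrate (\ref{nM}) by parts. Up to exponentially small
terms, $\delta=\pi^{-1}\int(\pi-\theta_1)\,df$. The measure $df$ is concentrated
on the upper part of the curve, where $\pi-\theta_1\simeq y/\Delta$. By
(\ref{chi}), $\int y\,df=\Gamma n_d$. Hence
\begin{equation}
\delta\simeq\frac{g\,n_d}{\Delta},\qquad
\ln\frac{\Gamma}{T_F}\simeq\frac{n_d}{2\delta}\qquad(\delta\to0).
\label{law}
\end{equation}
For a single orbital with infinite repulsion, the same formulas give the exponent
$1/2\delta$. At the vanadate valence it is larger by a factor $3/2$. This is an
analytic counterpart of the numerical finding \cite{grundner} that Hund's coupling
gives a low coherence scale at a larger doping than one band would need.

The limit (\ref{law}) is approached slowly, so at realistic doping one should use
(\ref{nM}) and (\ref{TF}). For example, $\Delta=15g\approx5\Gamma$ and $n_d=3/2$
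give occupations near $(0.84,0.33,0.33)$ and $T_F\approx7\times10^{-3}\,\Gamma$.
The ratio of order $10^{-2}$ proposed in Ref.~\cite{varma} therefore appears at
occupations close to the calculated ones.

The intermediate moment follows from (\ref{nM}). Since $u>h/2$, the integrand of
$M$ is at most $1/2$. Let $\Delta\to\infty$ at fixed $h$. On the lower part of
the curve $\xi\to-\infty$, so $u\to h/2$ and the integrand tends to $1/2$. On the
upper part $\xi$ stays finite, and the integrand vanishes as $h\to0$. By
dominated convergence,
\begin{equation}
\lim_{h\to0}\,\lim_{\Delta\to\infty}M=\tfrac12\qquad\text{for every }1<n_d<3 .
\end{equation}
For $T_F\ll h\ll\Gamma$ there is thus a plateau at $1/2$, and not at the mean
ionic spin $n_d/2=3/4$. This is the zero-temperature counterpart of the observed
Curie constant. A residual spin $1/2$ is also found numerically in the
orbital-selective Mott phase \cite{kugler}. Here the spin is screened for every
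finite $\Delta$.

At the lowest fields the lower part of the curve dominates (\ref{chi}). Hankel's
integral gives $\int_0^\pi e^{-\phi/2}d\theta=\sqrt{2\pi/e}$, so that
\begin{equation}
\chi\simeq\frac{1}{2\sqrt{2\pi e}\;T_F},\qquad
\gamma\simeq\frac{2\pi^2}{3}\chi,\qquad R_W\to2 .
\end{equation}
The second relation follows from (\ref{gamma}), because $c_1\to1$ and
$\chi\propto e^{-\epsilon_1/2g}\prod_{m>1}(\epsilon_m-\epsilon_1)^{-1/2}$. The
measured ratio is about $1.8$ \cite{varma}.

The weight of $d^0$ is at most $\delta$, so it disappears in this limit. For
$N=2$ the same argument holds with one upper orbital, and only $d^1$ and $d^2$
keep any weight. The two stages are then obtained for an ion that fluctuates
between just $S=1/2$ and $S=1$.

\section*{The Core Spin of Lanthanum Manganite}

For the manganites take $N=5$, with three $t_{2g}$ levels lying a distance
$\Delta\gg g$ below two partly filled $e_g$ levels. The lower part of the curve is
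now $0<y<3\Gamma$. The argument just given yields a plateau at $M=3/2$, and
(\ref{TF}) yields $\ln(\Gamma/T_F)\simeq\Delta/2g$.

Within the model, the three compounds differ in the number of orbitals that are
almost exactly half filled. The titanate has none and so has no small scale. The
vanadate has one, doped by $10$ to $20$ percent, which leaves a spin $1/2$ that is
screened at a low but accessible temperature. The manganite has three. To the
extent that they are undoped, its spin $3/2$ survives down to a scale too small to
compete with double exchange. Whether a given lattice orders is beyond a one-ion
calculation. Equation (\ref{TF}) supplies the scale with which the coupling
between ions has to be compared.

\end{document}
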